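\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathscr K}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the $p$-adic Kakeya conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Arsovski's theorem that Kakeya sets in $\QQ_p^n$ have
Hausdorff and Minkowski dimension $n$. The proof uses only polynomials in
characteristic $p$, and rests on a single mean value inequality along lines.
\end{abstract}

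\maketitle

\section{Introduction}

A \emph{Kakeya set} is a bounded set in which every direction is represented by
a unit line segment. Besicovitch~\cite{Bes28} found Kakeya sets of measure zero
in $\RR^2$, and the Kakeya conjecture predicts that the Hausdorff and Minkowski
dimensions of a Kakeya set in $\RR^n$ are nevertheless equal to $n$. This is a
theorem of Davies~\cite{Dav71} for $n=2$ and of Wang--Zahl~\cite{WZ25} for
$n=3$. The general case follows from the local smoothing conjecture, a proof of
which has recently been announced by OpenAI (see~\cite{Wan26} for an account).

Over finite fields the problem has a very short solution, due to
Dvir~\cite{Dvi09}. In search of a model with many scales,
Ellenberg--Oberlin--Tao~\cite{EOT10} raised the question over rings such as
$\ZZ/p^k\ZZ$ and $\ZZ_p$. Kakeya sets of measure zero reappear in the $p$-adic
setting~\cite{Fra16,HW18}. Dummit--Hablicsek~\cite{DH13} determined their
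Minkowski dimension in the plane, and Arsovski~\cite{Ars24} then settled the
problem completely. The purpose of this article is to give a simpler proof of
his result.

\begin{theorem}[Arsovski]\label{main}
For every prime $p$ and every $n\ge1$, the Hausdorff and Minkowski dimensions of
a Kakeya set in $\QQ_p^n$ are equal to $n$.
\end{theorem}

The earlier proofs known to us begin with an idea of Dhar--Dvir~\cite{DD21}:
embed $\ZZ/p^k\ZZ$ in a cyclotomic field as a group of roots of unity, and then
reduce modulo the prime above $p$. A separate estimate in characteristic $p$ is
needed afterwards. In the first version of~\cite{Ars24}, and in Dhar's
refinement~\cite{Dha24}, this is a rank bound for a matrix of Vandermonde type.
In the final version of~\cite{Ars24}, which is the closest work to ours, it is
a Schwartz--Zippel lemma for valuations, proved by extracting a well separated
set of nodes and estimating the denominators in Lagrange's interpolation
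formula. The Hausdorff dimension is then reached by pigeonholing over scales and
directions. Salvatore~\cite{Sal22} carried this argument over to local fields of
positive characteristic by means of Lubin--Tate theory.

We replace both the cyclotomic step and the separate estimate by one inequality,
lemma~\ref{mean}, whose proof consists of dividing a polynomial by a linear
factor. It says that a polynomial which is small along a line is also small at
the direction of that line. The resulting bound is an average over directions,
so it can be summed over all scales without pigeonholing. The same proof gives
Salvatore's theorem, with no Lubin--Tate theory (remark~\ref{charp}). The price
is a larger power of a logarithm at each scale. This has no effect on the
dimension, and remark~\ref{logs} shows how to recover Arsovski's covering bound
as well. Neither remark is needed for theorem~\ref{main}.

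Several ingredients are borrowed. The outline, in which one interpolates and
then passes to the hyperplane at infinity, is that of~\cite{Dvi09}. The idea of
measuring a polynomial by its $t$-adic valuation at powers of $1+t$ is
Arsovski's, as is the computation of the valuation of $(1+t)^\lambda-1$, and
lemma~\ref{degree} is a crude averaged counterpart of his Schwartz--Zippel
lemma. The induction in lemma~\ref{mean} is of the same kind as in the usual
proof of Strassmann's theorem on the zeros of $p$-adic power series. Deducing
dimension bounds from a maximal function is standard; see~\cite{Bou91}.

\section{Proof}

We give $\QQ_p^n$ the maximum norm. Integrals over $\ZZ_p^r$ are taken with
respect to the Haar probability measure, and $\deg$ denotes total degree.

Let $k\ge1$ and $q=p^k$. We work in the finite ring $A=\FF_p[t]/(t^q)$. For
$a\in A$, let $v(a)$ be the largest $j\in\{0,\ldots,q\}$ such that $a\in t^jA$.
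Thus $v(0)=q$, and
\[
v(a-a')\ge\min\{v(a),v(a')\},\qquad v(aa')\le v(a)+v(a').
\]
Put $u=1+t$. Since $u^q=1$, the power $u^\lambda$ makes sense for
$\lambda\in\ZZ_p$. If $0\le j\le k$ and $c$ is a positive integer prime to $p$,
then $u^{cp^j}-1=(1+t^{p^j})^c-1$ has valuation $p^j$. Hence
$v(u^\lambda-u^\mu)=p^j$, where $j\le k$ is largest such that
$p^j\mid\lambda-\mu$. For fixed $\mu$, the value $p^j$ is taken on a set of
measure at most $p^{-j}$, so
\begin{equation}\label{kernel}
\int_{\ZZ_p}v(u^\lambda-u^\mu)\,d\lambda\le k+1.
\end{equation}

\begin{definition}
A bounded set $\KK\subseteq\QQ_p^n$ is a Kakeya set if, for each $x\in\ZZ_p^n$
of norm $1$, it contains a segment $b+\ZZ_px$ with $b\in\QQ_p^n$.

If $E\subseteq\ZZ_p^n$ is a union of closed balls of radius $p^{-k}$, its
maximal function is
\[
M_E(x)=\max_{b\in\ZZ_p^n}\int_{\ZZ_p}\mathbf 1_E(b+\lambda x)\,d\lambda
\qquad(x\in\ZZ_p^n).
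\]
\end{definition}

The function $M_E$ depends only on $x$ modulo $q$, and in particular is
measurable. Theorem~\ref{main} will follow from a bound on its mean.

\begin{theorem}\label{maximal}
If $E\subseteq\ZZ_p^n$ is a union of $N$ closed balls of radius $p^{-k}$, then
\[
\int_{\ZZ_p^n}M_E(x)\,dx\le n(k+1)^{n+1}p^{-k}N^{1/n}.
\]
\end{theorem}

\begin{proof}[Deduction of theorem~\ref{main} from theorem~\ref{maximal}]
Suppose that a Kakeya set $\KK$ has Hausdorff dimension less than some
$\sigma<n$. For any $k_0\ge1$, we can cover $\KK$ by closed balls with radii in
$\{p^{-k}\mid k\ge k_0\}$ so that the $\sigma$-th powers of the radii sum to at
most $1$. At most $p^{k\sigma}$ of these balls have radius $p^{-k}$.

Translate each coset of $\ZZ_p^n$ in $\QQ_p^n$ onto $\ZZ_p^n$. Every ball of the
cover and every unit segment lies in a single coset, and so is moved rigidly.
Let $E_k$ be the union of the translated balls of radius $p^{-k}$. For each $x$
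of norm $1$, the sets $E_k$ together cover a segment $b+\ZZ_px$, so
$\sum_{k\ge k_0}M_{E_k}(x)\ge1$. Integrating over these $x$ gives
\[
1-p^{-n}\le n\sum_{k\ge k_0}(k+1)^{n+1}p^{-k(1-\sigma/n)}.
\]
The right side is the tail of a convergent series, so this fails for large
$k_0$. Thus $\KK$ has Hausdorff dimension $n$. Its lower and upper Minkowski
dimensions lie between its Hausdorff dimension and $n$, so they too equal $n$.
\end{proof}

For $f\in\FF_p[z_1,\ldots,z_r]$ and $s\in\ZZ_p^r$, write
\[
v_f(s)=v\bigl(f(u^{s_1},\ldots,u^{s_r})\bigr).
\]
This depends only on $s$ modulo $q$.

\begin{lemma}[Mean value inequality]\label{mean}
For all $f\in\FF_p[z_1,\ldots,z_r]$ and $b,x\in\ZZ_p^r$,
\[
\int_{\ZZ_p}v_f(b+\lambda x)\,d\lambda\le(k+1)\,v_f(x).
\]
\end{lemma}

\begin{proof}
Let $g\in A[z]$ be a polynomial whose reduction $\bar g\in\FF_p[z]$ modulo $t$
is non-zero and vanishes to order exactly $m$ at $z=1$. We show by induction on
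$m$ that
\begin{equation}\label{one}
\int_{\ZZ_p}v(g(u^\lambda))\,d\lambda\le(k+1)m.
\end{equation}
If $m=0$, then $g(u^\lambda)$ reduces to $\bar g(1)\ne0$, and the integrand is
zero. If $m>0$, choose $\mu$ to maximize $v(g(u^\mu))$, and write
\[
g(z)-g(u^\mu)=(z-u^\mu)h(z),\qquad h\in A[z].
\]
By the choice of $\mu$, for every $\lambda$ we have
\begin{equation}\label{divide}
v(g(u^\lambda))\le v\bigl(g(u^\lambda)-g(u^\mu)\bigr)
\le v(u^\lambda-u^\mu)+v(h(u^\lambda)).
\end{equation}
Since $\bar g(1)=0$, we have $\bar g=(z-1)\bar h$, so $\bar h$ vanishes to order
$m-1$ at $1$. Now~\eqref{one} follows by integrating~\eqref{divide},
using~\eqref{kernel} and the induction hypothesis.

The lemma is trivial if $v_f(x)=q$. Otherwise, take the $x_i$ in
$\{0,\ldots,q-1\}$, as we may, and apply~\eqref{one} to
$g(z)=f(u^{b_1}z^{x_1},\ldots,u^{b_r}z^{x_r})$. Here
$v(g(u^\lambda))=v_f(b+\lambda x)$, and substituting $z=1+t$ in
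$\bar g(z)=f(z^{x_1},\ldots,z^{x_r})$ shows that $\bar g\neq0$ and $m=v_f(x)$.
\end{proof}

\begin{lemma}\label{degree}
If $f\in\FF_p[z_1,\ldots,z_r]$ is non-zero, then
$\int_{\ZZ_p^r}v_f\le(k+1)^r\deg f$.
\end{lemma}

\begin{proof}
We induct on $r$. For $r=0$, $f$ is a non-zero constant and both sides vanish.
For $r\ge1$, write $f=(z_1-1)^jh$ with $h_0=h(1,z_2,\ldots,z_r)\ne0$. Apply
lemma~\ref{mean} to $h$ with $x=(0,y)$, noting that $v_h(0,y)=v_{h_0}(y)$.
Averaging over $b\in\ZZ_p^r$ and $y\in\ZZ_p^{r-1}$ gives
$\int v_h\le(k+1)\int v_{h_0}$. By~\eqref{kernel} and the induction hypothesis,
\[
\int v_f\le(k+1)j+\int v_h\le(k+1)j+(k+1)^r\deg h_0.
\]
This suffices, because $j+\deg h_0\le\deg f$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{maximal}]
Let $S=E\cap\{0,\ldots,q-1\}^n$, which contains one point of each ball, and let
$d=\lfloor N^{1/n}\rfloor$. As $(d+1)^n>|S|$, linear algebra over the field
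$\FF_p(z_0)$ gives a non-zero polynomial $f$, of degree at most $d$ in each of
$z_1,\ldots,z_n$, that vanishes at $(z_0^{s_1},\ldots,z_0^{s_n})$ for all
$s\in S$. Clearing denominators and dividing by a power of $z_0-1$, we arrange
that
\[
f\in\FF_p[z_0,\ldots,z_n]\qquad\text{and}\qquad f_0=f(1,z_1,\ldots,z_n)\ne0.
\]
Substituting $z_0=u$ shows that $v_f(1,s)=q$ for all $s\in S$, and hence for all
$s\in E$. For $b,x\in\ZZ_p^n$, lemma~\ref{mean} applied to the line
$(1,b)+\lambda(0,x)$ therefore gives
\begin{align*}
q\int_{\ZZ_p}\mathbf 1_E(b+\lambda x)\,d\lambda
&\le\int_{\ZZ_p}v_f(1,b+\lambda x)\,d\lambda\\
&\le(k+1)\,v_f(0,x)=(k+1)\,v_{f_0}(x).
\end{align*}
So $qM_E\le(k+1)v_{f_0}$. Since $\deg f_0\le nd$, lemma~\ref{degree} yields
$q\int M_E\le(k+1)^{n+1}nd$, as required.
\end{proof}

This completes the proof of theorem~\ref{main}.

\begin{remark}\label{charp}
To treat $\FF_\ell(\!(T)\!)$ for a prime power $\ell$, take $q=\ell^k$ and
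$A=\FF_\ell[t]/(t^q)$. Following~\cite{Sal22}, attach to
$s=\sum_js_jT^j\in\FF_\ell[[T]]$ the polynomial
$e_s(z)=\sum_{j<k}s_jz^{\ell^j}$. In $A$ we have
\[
e_{b+\lambda x}(t)=e_b(t)+e_x(e_\lambda(t)),\qquad
v(e_\lambda(t)-e_\mu(t))=\ell^j,
\]
where $j\le k$ is largest such that $T^j\mid\lambda-\mu$. In the proof above,
replace $p$ by $\ell$, $u^s$ by $e_s(t)$, $u^{b_i}z^{x_i}$ by
$e_{b_i}(t)+e_{x_i}(z)$, $z_0^{s_i}$ by $e_{s_i}(z_0)$, and the special value
$1$ of the variables $z,z_i$ by $0$. Nothing else changes, and we obtain
Salvatore's theorem that Kakeya sets in $\FF_\ell(\!(T)\!)^n$ have Hausdorff
dimension $n$.
\end{remark}

\begin{remark}\label{logs}
Let $E$ and $N\ge1$ be as in theorem~\ref{maximal}, and suppose that
$M_E\ge\varepsilon$ on a set of measure $\delta$. Theorem~\ref{maximal} gives
$N\gtrsim_n(\varepsilon\delta q)^nk^{-n(n+1)}$, whereas the bounds
in~\cite{Ars24,Dha24} lose only $k^n$. The smaller loss is obtained by combining
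\eqref{divide} with Arsovski's cyclotomic step, as follows.

In~\eqref{divide}, if $g=cz^m+(\text{lower terms})$ with $m\ge1$, then
$h=cz^{m-1}+(\text{lower terms})$. Induction on $m$ gives
$\int v(g(u^\lambda))\,d\lambda\le v(c)+(k+1)m$. For non-zero
$f\in\FF_p[z_1,\ldots,z_n]$, we integrate out one variable at a time, each time
passing to the leading coefficient in that variable, and find that
$\int v_f\le(k+1)\deg f$.

Now let $d$ be least such that $N<\binom{d+n}{n}$, and let $\zeta$ be a
primitive $q$-th root of unity. The ring $\ZZ_p[\zeta]$ is a discrete valuation
ring with residue field $\FF_p$, and $\zeta$ reduces to $1$. So there is a
polynomial $F$ over it, of degree at most $d$ and with non-zero reduction $f$,
that vanishes at $(\zeta^{s_1},\ldots,\zeta^{s_n})$ for all $s\in E$. If
$x\in\{0,\ldots,q-1\}^n$ and $b$ attains $M_E(x)$, then
$F(\zeta^{b_1}z^{x_1},\ldots,\zeta^{b_n}z^{x_n})$ is divisible by a product of
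$qM_E(x)$ distinct factors $z-\zeta^\lambda$. Each reduces to $z-1$, so
$qM_E\le v_f$. Integrating gives $\varepsilon\delta q\le(k+1)d$, whence
\[
N\ge\binom{d+n-1}{n}\ge\binom{\varepsilon\delta q/(k+1)+n-1}{n}.
\]
This implies the covering bound of~\cite{Ars24}, which has $pnk$ in place of
$k+1$.
\end{remark}

\end{document}
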